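\documentclass[12pt, a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\newtheorem{mainprop}[mainthm]{Proposition}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\lk}{lk}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
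\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fs}{\mathfrak{s}}

\title{\bf Reidemeister torsion and the defect of Chern--Simons propagators for non-abelian local systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The propagator of an acyclic local system on a closed oriented $3$-manifold leaves a cohomology class on the diagonal, called its defect. Lescop and Shimizu related the defect of an abelian local system to Reidemeister torsion. Kitano--Shimizu studied it for non-abelian local systems, where a relation with the torsion is expected from Chern--Simons theory. In this paper, we establish this relation in both directions. For every acyclic complex local system, the defect is the logarithmic differential of the torsion, also at singular points of the representation scheme. Conversely, for every semi-simple acyclic local system, even a rigid one, the square of the torsion is given up to sign by a finite formula in the residues of defects of surface bundles. These bundles are obtained by surgery on null-homotopic fibred knots.
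\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
In the expansion of Chern--Simons theory around an acyclic flat connection, the one-loop term is governed by the Reidemeister torsion \cite{Sch,Wit}. The higher terms, constructed by Axelrod--Singer \cite{AS}, Kontsevich \cite{Ko} and Bott--Cattaneo \cite{BC}, are integrals of products of a \emph{propagator}. For a closed oriented $3$-manifold $M$ with an acyclic local system $E$, this is a closed $2$-form $\omega$ on the compactified configuration space $C_2(M)$. Cattaneo and Shimizu \cite{CS} observed that the boundary value of $\omega$ cannot be prescribed freely. Besides the volume form of the sphere of directions, it contains a term representing a class
\[
 \xi(M,E)\in H^2(M;\End E),
\]
which we call the \emph{defect}. It is the factor that a self-loop contributes to a graph integral.

For manifolds with first Betti number $1$, Lescop \cite{Les} expressed the defect of the infinite cyclic cover through the logarithmic derivative of the Alexander polynomial. Shimizu \cite{Sh1} gave a related description of the abelian Reidemeister--Turaev torsion. Kitano and Shimizu \cite{KS} studied the Poincar\'e dual $d(M,\rho)$ of the defect for arbitrary acyclic representations $\rho$, in view of its expected relation with the torsion, and proved a gluing formula for it; see also \cite{Sh2}. The problem of this paper is the one left by these works: for non-abelian local systems, does the torsion determine the defect, and does the defect determine the torsion?

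One cannot expect an answer in terms of a single pair $(M,E)$. To avoid indeterminacies, we use the \emph{symmetrized torsion}
\[
 \cT(M,E)=\tau(M,E)\,\tau(M,E^*)\in\bC^\times,
\]
where both Reidemeister torsions are computed with the same auxiliary choices. It is independent of these choices. Up to sign, it is the square of the Reidemeister--Turaev torsion for the Euler structure of any framing (see Appendix~\ref{app}).

\begin{mainprop}\label{P}
There are acyclic pairs $(M,E)$ with zero defect and different values of $\cT$. There are also two acyclic pairs with $\cT=1$, exactly one of which has zero defect.
\end{mainprop}

Thus the local system has to vary. A closed form $a\in\Omega^1(M;\End E)$ defines a flat connection $d+\epsilon a$ over the ring $\bC[\epsilon]/(\epsilon^2)$. The symmetrized torsion of this connection has the form $\cT(M,E)(1+\epsilon\,\partial_a\log\cT)$, which defines the number $\partial_a\log\cT$. We do not assume that $a$ is tangent to a curve of flat connections. Our first theorem answers the first question.

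\begin{mainthm}[see Section~\ref{s:var}]\label{A}
Let $M$ be a closed, connected, oriented smooth $3$-manifold, and let $E$ be an acyclic complex local system on $M$. For every closed $a\in\Omega^1(M;\End E)$,
\[
 \int_M\tr\big(a\wedge\xi(M,E)\big)=\frac12\,\partial_a\log\cT(M,E).
\]
If $\tr a=0$, both sides are equal to $\partial_a\log\tau(M,E)$.
\end{mainthm}

By Poincar\'e duality, this formula determines $\xi(M,E)$. It also shows where the difficulty of the second question lies. A differential does not see multiplicative constants, and for an infinitesimally rigid local system it is zero.

We first recover the constant for surface bundles. Let $N\to\bR/\bZ$ be a fibration of a closed oriented $3$-manifold, and let $\phi$ be the pullback of the length form. For a local system $E$ on $N$ and $t\in\bC^\times$, the connection $d+(\log t)\phi$ defines a local system $E_t$, which is acyclic for all but finitely many $t$. Put
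\[
 \delta_{N,E}(t)=\int_N\phi\wedge\tr\xi(N,E_t).
\]

\begin{mainthm}[see Section~\ref{s:fib}]\label{B}
Assume that $E$ is acyclic on the surface bundle $N$. Then $\delta_{N,E}$ is a rational function, the residues $m_{N,E}(z)=\Res_{t=z}\delta_{N,E}(t)\,dt/t$ at points $z\in\bC^\times$ are integers, and
\[
 \cT(N,E)=\prod_{z\neq0,1}\big(2-z-z^{-1}\big)^{m_{N,E}(z)}.
\]
\end{mainthm}

For an arbitrary $M$ we use surgery. If $K\subset M$ is a null-homotopic fibred knot, the $0$-surgery on $K$ is a surface bundle. The restriction of $E$ to the exterior of $K$ extends over it, and we keep the name $E$ for the extension. Our main result answers the second question.

\begin{mainthm}[see Section~\ref{s:gen}]\label{C}
Let $M$ be a closed, connected, oriented smooth $3$-manifold. Let $E$ be a semi-simple acyclic complex local system of rank $r$ on $M$, with holonomy $\rho$.
\begin{enumerate}[(1)]
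\item There are $g_1,\dots,g_k\in\pi_1(M)$ such that
\[
 Q=\sum_{i=1}^k\big(2-\rho(g_i)-\rho(g_i)^{-1}\big)
\]
is invertible.
\item For any such elements, there are null-homotopic fibred knots $K_0,\dots,K_{2r}$ in $M$ such that $E$ is acyclic on their $0$-surgeries $N_0,\dots,N_{2r}$ and
\[
 \cT(M,E)=\frac{1}{(2r)!\,(\det Q)^2}\sum_{n=0}^{2r}(-1)^n\binom{2r}{n}
 \prod_{z\neq0,1}\big(2-z-z^{-1}\big)^{m_{N_n,E}(z)}.
\]
\end{enumerate}
\end{mainthm}

The right-hand side involves only defects and the holonomy. So, as invariants of all acyclic pairs, the torsion determines the defect, and the defect determines $\cT$ on the semi-simple pairs. This includes all irreducible and all unitary acyclic local systems, with no assumption on the Betti numbers of $M$. We do not recover the sign of $\tau$. On manifolds that do not fibre, we do not recover $\cT$ for acyclic local systems having a trivial composition factor.

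Let us indicate what is borrowed. Theorem~\ref{A} is the formula predicted by formally differentiating a determinant. The torsion as a function on the representation variety was studied by Burghelea and Haller \cite{BH}, and a related link between two-point configuration spaces and the trace of torsion occurs in the work of Naef and Safronov on string topology \cite{NS}. Building a propagator from a contraction of a finite complex is familiar from the Morse-theoretic approach; see \cite{Sh1,Sh2}. Theorem~\ref{B} combines Theorem~\ref{A} with Milnor's formula for mapping tori \cite{M68}. Null-homotopic fibred knots are provided by Harer \cite{Har}, and their $0$-surgeries were used by Boileau and Wang \cite{BW}. The new step in Theorem~\ref{C} is to control the twisted self-linking matrix of such a knot by plumbing, so that its unknown part can be eliminated.

The paper is arranged as follows.

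In Section~\ref{s:def}, we define the defect and describe its behaviour under duality.

In Section~\ref{s:var}, we construct a propagator from a triangulation and prove Theorem~\ref{A}.

In Section~\ref{s:fib}, we treat surface bundles and prove Theorem~\ref{B} and Proposition~\ref{P}.

In Section~\ref{s:gen}, we prove Theorem~\ref{C}.

In Appendix~\ref{app}, we collect the facts on torsion that are used.

\subsection*{Notation and convention}
A local system is a flat complex vector bundle of finite positive rank, and $d$ denotes its de Rham differential. It is acyclic if its cohomology vanishes. The dual $E^*$ of an acyclic $E$ is acyclic by Poincar\'e duality. Transposition is denoted by $(\cdot)^\top$, so the deformation $a$ of $E$ induces the deformation $-a^\top$ of $E^*$.

The degree of a form $\alpha$ is $|\alpha|$. We write $\alpha\boxtimes\beta$ for the form $\alpha(x)\wedge\beta(y)$ on $M\times M$. For a finite rank operator $Y$ of degree $0$ on a graded vector space, $\Str Y$ is the alternating sum of its traces in the various degrees.

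\section{Propagators and their defect}\label{s:def}
This section sets up the defect in de Rham cohomology and proves the one symmetry that we need.

\subsection{Definition of the defect}
Let $q:C_2(M)\to M\times M$ be the real oriented blow-up of the diagonal $\Delta$. Recording the direction from $x$ to $y$ identifies $\partial C_2(M)$ with the sphere bundle $S(TM)$. Each sphere is oriented as the boundary of a ball in $T_xM$. The local system $F=E\boxtimes E^*$ has fibre $\Hom(E_y,E_x)$ at $(x,y)$, and $F|_\Delta=\End E$.

\begin{definition}
A \emph{propagator} for $E$ is a closed form $\omega\in\Omega^2(C_2(M);q^*F)$ whose integral over the sphere $S(T_xM)$ is $\Id_{E_x}$ for every $x\in M$.
\end{definition}

\begin{lemma}\label{l:unique}
If $E$ is acyclic, a propagator exists and its cohomology class is unique.
\end{lemma}
\begin{proof}
The inclusion $M^2\setminus\Delta\subset C_2(M)$ is a homotopy equivalence. The Thom isomorphism therefore gives an exact sequence
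\[
 H^2(M^2;F)\to H^2(C_2(M);q^*F)\to H^0(M;\End E)\to H^3(M^2;F),
\]
whose middle map is, up to sign, integration over the spheres. The outer groups vanish by the K\"unneth formula.
\end{proof}

Fix a framing of $M$. Its first vector gives a section $s:M\to S(TM)\subset C_2(M)$.

\begin{definition}
The \emph{defect} of an acyclic $E$ is $\xi(M,E)=[s^*\omega]\in H^2(M;\End E)$, where $\omega$ is any propagator. For closed $a\in\Omega^1(M;\End E)$ we write
\[
 \delta_E(a)=\int_M\tr\big(a\wedge s^*\omega\big).
\]
\end{definition}

Theorem~\ref{A} will show that the framing plays no role.

\begin{remark}
Suppose that, as in \cite{CS}, the boundary value of $\omega$ on $S(TM)=M\times S^2$ is $\eta\otimes\Id+q^*\xi$, with $\eta$ a volume form of $S^2$ of total volume $1$. Then $s^*\omega=\xi$. In homological terms, $\omega$ is dual to a twisted $4$-chain bounding the diagonal, and $\xi(M,E)$ is dual to the intersection of this chain with the diagonal pushed along $s$. Up to sign and the choice of vector field, this is the class $d(M,\rho)$ of \cite{KS}.
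\end{remark}

\subsection{Duality}
\begin{lemma}\label{l:dual}
We have $\xi(M,E^*)=-\xi(M,E)^\top$. Hence $\delta_{E^*}(-a^\top)=\delta_E(a)$.
\end{lemma}
\begin{proof}
The exchange of the two points lifts to an involution $\iota$ of $C_2(M)$. It is the antipodal map on each boundary sphere, so it reverses the orientation of that sphere. Thus $-(\iota^*\omega)^\top$ is a propagator for $E^*$. The section $\iota\circ s$ is the opposite of the first framing vector. It is homotopic to $s$ through sections, by rotation in the plane of the first two framing vectors. The first assertion follows, and the second follows from $\tr(a^\top\wedge\xi^\top)=\tr(a\wedge\xi)$.
\end{proof}

\section{The defect as the differential of the torsion}\label{s:var}
This section proves Theorem~\ref{A}. We write a propagator as the sum of a scalar form supported near the boundary and the kernel of a finite rank operator. The second summand gives the variation of the torsion. All remaining terms depend only on $\tr a$, and duality removes them.

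\subsection{Kernels of finite rank}
A \emph{finite kernel} is a finite sum of forms $\alpha\boxtimes\beta$ with $\alpha\in\Omega^\bullet(M;E)$ and $\beta\in\Omega^\bullet(M;E^*)$. It acts on $\Omega^\bullet(M;E)$ by
\[
 \Op(\alpha\boxtimes\beta)\varphi=(-1)^{|\varphi|}\,\alpha\int_M\langle\beta\wedge\varphi\rangle,
\]
and it is determined by this operator.

\begin{lemma}\label{l:op}
Let $\gamma$ be a homogeneous finite kernel.
\begin{enumerate}[(1)]
\item $\Op(d\gamma)=d\circ\Op(\gamma)+(-1)^{|\gamma|}\Op(\gamma)\circ d$.
\item If $|\gamma|=2$ and $a\in\Omega^1(M;\End E)$ acts by exterior multiplication, then
\[
 \Str\big(a\circ\Op(\gamma)\big)=\int_M\tr\big(a\wedge\gamma|_\Delta\big).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows from $\int\langle d\beta\wedge\varphi\rangle=(-1)^{|\beta|+1}\int\langle\beta\wedge d\varphi\rangle$.

For (2), let $\gamma=\alpha\boxtimes\beta$ and $j=|\alpha|+1$, so that $|\beta|=3-j$. The operator $a\circ\Op(\gamma)$ acts only in degree $j$, with trace $(-1)^j\int\langle\beta\wedge a\wedge\alpha\rangle$. Since $j(3-j)$ is even, its supertrace is $\int\tr(a\wedge\alpha\wedge\beta)$.
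\end{proof}

\subsection{A propagator associated with a triangulation}
Choose a Riemannian metric and a number $\varrho>0$ smaller than its convexity radius. Let $U\subset M\times M$ be the set of pairs at distance less than $\varrho$. On $U$, parallel transport along the short geodesic defines a flat section $\mathbf 1$ of $F$ extending $\Id_E$. Choose a smooth triangulation whose vertex stars have diameter less than $\varrho/10$, and orient its simplices. Let $b_\sigma$ be the barycentre of a simplex $\sigma$, and let $B_\sigma$ be the ball of radius $\varrho/2$ around $b_\sigma$.

We attach two scalar forms to each $\sigma$. Let $\alpha_\sigma$ be the Whitney form of $\sigma$ for a smooth partition of unity subordinate to the open vertex stars \cite[Chapter~IV]{Wh}. It has degree $\dim\sigma$ and support in the open star of $\sigma$. Moreover
\[
 d\alpha_\sigma=\sum_{\sigma'}[\sigma':\sigma]\,\alpha_{\sigma'},\qquad
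 \sum_{\dim\sigma=0}\alpha_\sigma=1,
\]
and the integral of $\alpha_\sigma$ is $1$ on $\sigma$ and $0$ on the other simplices of the same dimension.

Next, take a smooth family $(f_u)_{u\in\bR^l}$ of diffeomorphisms of $M$, with $f_0=\Id$, such that $u\mapsto f_u(x)$ is a submersion near $0$ for every $x$. Take a bump function $\chi$ of integral $1$ with small support around $0$. The equation
\[
 \int_M\beta_\sigma\wedge\varphi=\int_{\bR^l}\chi(u)\Big(\int_{f_u(\sigma)}\varphi\Big)du
\]
defines a smooth form $\beta_\sigma$ of degree $3-\dim\sigma$, supported in $B_\sigma$. If $\dim\sigma=j$, then $\alpha_\sigma$ vanishes near the $(j-1)$-skeleton and $d\alpha_\sigma$ vanishes near the $j$-skeleton. By Stokes' formula, the integral of $\alpha_\sigma$ over a $j$-simplex is unchanged when the simplex is moved slightly. So, for small enough support of $\chi$,
\begin{equation}\label{e:dualbasis}
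 \int_M\beta_{\sigma'}\wedge\alpha_\sigma=
 \begin{cases}1&\sigma'=\sigma,\\0&\sigma'\neq\sigma.\end{cases}
\end{equation}

Let $(C^\bullet,D)$ be the simplicial cochain complex, with $C^j=\bigoplus_{\dim\sigma=j}E_{b_\sigma}$. For $e\in E_{b_\sigma}$ let $\tilde e$ be its flat extension to $B_\sigma$. Define
\[
 W:C^\bullet\to\Omega^\bullet(M;E),\qquad R:\Omega^\bullet(M;E)\to C^\bullet
\]
by $We=\alpha_\sigma\otimes\tilde e$ and $(R\varphi)_\sigma=\int\beta_\sigma\wedge\varphi$. The integral is taken in the flat trivialization on $B_\sigma$. Both maps commute with the differentials, and $RW=\Id$ by \eqref{e:dualbasis}. We have $WR=\Op(\Theta\otimes\mathbf 1)$, where
\[
 \Theta=\sum_\sigma(-1)^{\dim\sigma}\,\alpha_\sigma\boxtimes\beta_\sigma .
\]
The scalar $3$-form $\Theta$ has compact support in $U$, and its integral over each $\{x\}\times M$ is $1$. It is closed, by Lemma~\ref{l:op}\,(1) for the trivial local system.

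\begin{lemma}
There is a scalar form $\kappa\in\Omega^2(C_2(M))$ with compact support in $q^{-1}(U)$ such that $d\kappa=-q^*\Theta$. Its integral over each boundary sphere is $1$.
\end{lemma}
\begin{proof}
The manifold $q^{-1}(U)\cong S(TM)\times[0,\varrho)$ has zero compactly supported cohomology, so $\kappa$ exists. The fibre of $C_2(M)$ over the first point $x$ has boundary $S(T_xM)$ with the opposite orientation. Stokes' formula gives
\[
 \int_{S(T_xM)}\kappa=\int_{\{x\}\times M}\Theta=1.\qedhere
\]
\end{proof}

We fix $\kappa$ once for all local systems. If $E$ is acyclic, choose an operator $G$ of degree $-1$ on $C^\bullet$ with $DG+GD=\Id$.

\begin{proposition}\label{p:prop}
Let $\gamma$ be the finite kernel of degree $2$ with $\Op(\gamma)=WGR$. Then $\omega=\kappa\otimes\mathbf 1+q^*\gamma$ is a propagator, and
\begin{equation}\label{e:delta}
 \delta_E(a)=\Str(RaWG)+\int_M\tr(a)\wedge s^*\kappa .
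\end{equation}
\end{proposition}
\begin{proof}
By Lemma~\ref{l:op}\,(1), $\Op(d\gamma)=W(DG+GD)R=WR$. Hence $d\gamma=\Theta\otimes\mathbf 1$ and $d\omega=0$. The form $q^*\gamma$ vanishes on each boundary sphere, so $\omega$ has the required integrals. Finally, $s^*\omega=s^*\kappa\otimes\Id+\gamma|_\Delta$. Apply Lemma~\ref{l:op}\,(2) and the equality $\Str(aWGR)=\Str(RaWG)$.
\end{proof}

\subsection{Proof of Theorem \ref{A}}
Fix a system $\fs=(p_\sigma)$ of paths from a base point to the barycentres, and let $\tau_\fs$ be the corresponding torsion, as in Appendix~\ref{app}.

\begin{proposition}\label{p:ell}
There is a linear functional $\ell$ on the closed scalar $1$-forms of $M$ such that, for every acyclic $E$ and every closed $a\in\Omega^1(M;\End E)$,
\begin{equation}\label{e:ell}
 \delta_E(a)=\partial_a\log\tau_\fs(M,E)+\ell(\tr a).
\end{equation}
\end{proposition}
\begin{proof}
On $B_\sigma$ write $a=du_\sigma$, where $u_\sigma$ is a section of $\End E$ vanishing at $b_\sigma$. The flat extension of $e\in E_{b_\sigma}$ for the connection $d+\epsilon a$ is $(1-\epsilon u_\sigma)\tilde e$. So the Whitney map of this connection is $W+\epsilon\dot W$, with
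\[
 \dot We=-\alpha_\sigma\otimes u_\sigma\tilde e .
\]
Let $D+\epsilon\dot D$ be its simplicial differential, acting on the same fibres $E_{b_\sigma}$. Since the Whitney map is a cochain map, $aW+d\dot W=\dot WD+W\dot D$. Applying $R$ and putting $Z=R\dot W$, we get
\[
 \dot D=RaW+DZ-ZD .
\]
The operators $D$ and $ZG$ are odd, so $\Str(DZG)=-\Str(ZGD)$. Therefore
\begin{equation}\label{e:strD}
 \Str(\dot DG)=\Str(RaWG)-\Str Z .
\end{equation}
The diagonal blocks of $Z$ give
\begin{equation}\label{e:strZ}
 \Str Z=-\sum_\sigma(-1)^{\dim\sigma}\int_M\tr(u_\sigma)\,\beta_\sigma\wedge\alpha_\sigma .
\end{equation}

The deformation changes the torsion in two ways. It changes the differential, which contributes $\Str(\dot DG)$ by Lemma~\ref{l:vartor}. It also changes the parallel transport along $p_\sigma$, and hence the basis of $E_{b_\sigma}$, by a matrix of determinant $1-\epsilon\int_{p_\sigma}\tr a$. Thus
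\begin{equation}\label{e:dtau}
 \partial_a\log\tau_\fs(M,E)=\Str(\dot DG)+\sum_\sigma(-1)^{\dim\sigma}\int_{p_\sigma}\tr a .
\end{equation}

For a closed scalar $1$-form $\theta$, let $\theta_\sigma$ be its primitive on $B_\sigma$ vanishing at $b_\sigma$, and put
\[
 \ell(\theta)=\int_M\theta\wedge s^*\kappa
 -\sum_\sigma(-1)^{\dim\sigma}\Big(\int_M\theta_\sigma\,\beta_\sigma\wedge\alpha_\sigma+\int_{p_\sigma}\theta\Big).
\]
This does not depend on $E$. Since $(\tr a)_\sigma=\tr u_\sigma$, equations \eqref{e:delta} and \eqref{e:strD}--\eqref{e:dtau} give \eqref{e:ell}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Add the identities \eqref{e:ell} for $(E,a)$ and for $(E^*,-a^\top)$. The terms $\ell(\tr a)$ and $\ell(-\tr a)$ cancel. By Lemma~\ref{l:dual}, we obtain
\[
 2\delta_E(a)=\partial_a\log\tau_\fs(M,E)+\partial_{-a^\top}\log\tau_\fs(M,E^*)=\partial_a\log\cT(M,E).
\]
The assertion for $\tr a=0$ is \eqref{e:ell} itself.
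\end{proof}

\section{Surface bundles}\label{s:fib}
This section shows that, on a surface bundle, the zeros and poles of $t\mapsto\cT(N,E_t)$ determine this function with no unknown constant.

\subsection{Proof of Theorem \ref{B}}
Let $\Sigma$ be a fibre of $N\to\bR/\bZ$. Transport around the base gives an automorphism $h_j$ of $H^j(\Sigma;E)$. We choose its direction so that passing from $E$ to $E_t$ multiplies $h_j$ by $t$. Let $\mathrm{Sp}_j$ be the multiset of eigenvalues of $h_j$. By the Wang sequence, $E_t$ is acyclic exactly when $t\lambda\neq1$ for all $j$ and all $\lambda\in\mathrm{Sp}_j$.

\begin{lemma}\label{l:fib}
Whenever $E_t$ is acyclic,
\begin{equation}\label{e:fib}
 \cT(N,E_t)=\prod_{j=0}^2\ \prod_{\lambda\in\mathrm{Sp}_j}\big(2-t\lambda-(t\lambda)^{-1}\big)^{(-1)^{j+1}} .
\end{equation}
\end{lemma}
\begin{proof}
We use the computation of \cite{M68}. The manifold $N$ is simple homotopy equivalent to the mapping torus of a cellular approximation of the monodromy. The cochain complex of this mapping torus is the shifted cone of $1-th$, where $h$ is a cochain map of $C^\bullet(\Sigma;E)$ inducing the $h_j$. Use corresponding paths for the cells $c$ and $c\times(0,1)$. For generic $t$ the torsion is then
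\[
 \pm\prod_j\det\big(1-th\,|\,C^j(\Sigma;E)\big)^{(-1)^{j+1}}=\pm\prod_j\det(1-th_j)^{(-1)^{j+1}},
\]
with a sign depending only on the cells and the rank. Both the torsion and the last expression are continuous on the acyclic locus, so they agree there.

Apply the same formula to $(E_t)^*=(E^*)_{t^{-1}}$. The monodromy preserves the perfect pairing between $H^j(\Sigma;E)$ and $H^{2-j}(\Sigma;E^*)$. Its eigenvalues on the second space are therefore the $\lambda^{-1}$ with $\lambda\in\mathrm{Sp}_j$. In the product of the two torsions the signs cancel, and
\[
 (1-t\lambda)(1-t^{-1}\lambda^{-1})=2-t\lambda-(t\lambda)^{-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The derivation $t\,d/dt$ corresponds to the deformation $a=\phi\otimes\Id$. Theorem~\ref{A} and Lemma~\ref{l:fib} give
\begin{equation}\label{e:deltat}
 \delta_{N,E}(t)=\frac12\sum_{j=0}^2(-1)^{j+1}\sum_{\lambda\in\mathrm{Sp}_j}\frac{t\lambda+1}{t\lambda-1}.
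\end{equation}
The form $\frac12\,\frac{t\lambda+1}{t\lambda-1}\,\frac{dt}{t}$ has residue $1$ at $t=\lambda^{-1}$. So $m_{N,E}(z)$ is the sum over $j$ of $(-1)^{j+1}$ times the multiplicity of $z^{-1}$ in $\mathrm{Sp}_j$. As $E$ is acyclic, $1$ is not an eigenvalue. Now put $t=1$ in \eqref{e:fib}.
\end{proof}

\begin{example}
Suppose that $b_1(N)=1$, that $\Sigma$ is connected, and take $E$ trivial of rank one in \eqref{e:deltat}; that formula needs only $E_t$ to be acyclic. We obtain
\[
 \delta_{N,E}(t)=\frac{1+t}{1-t}+\frac{t\,\Delta_N'(t)}{\Delta_N(t)},
\]
where $\Delta_N$ is the symmetric Alexander polynomial. This is the expression found by Lescop \cite{Les}.
\end{example}

\subsection{Proof of Proposition \ref{P}}
On the lens space $L(5,1)$, take the rank one local system given by a primitive fifth root of unity $\zeta$. Its defect lies in $H^2(L(5,1);\bC)=0$. The standard cell decomposition gives $\cT=|1-\zeta|^{-4}$, which takes two different values.

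Next, let $N$ be the torus bundle with monodromy $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, and let $E$ be trivial of rank one. With $u=t+t^{-1}$, Lemma~\ref{l:fib} and Theorem~\ref{A} give
\[
 \cT(N,E_t)=\Big(\frac{u-3}{u-2}\Big)^2,\qquad
 \delta_{N,E}(t)=\frac{t-t^{-1}}{(u-2)(u-3)} .
\]
At $t=2$ these are $1$ and $-6$. On the $3$-torus, Lemma~\ref{l:fib} gives $\cT=1$ for every rank one local system that is non-trivial on the last circle factor. Such local systems form an open subset of $(\bC^\times)^3$, so their defects vanish by Theorem~\ref{A}.\qed

\section{Recovering the torsion of an arbitrary $3$-manifold}\label{s:gen}
This section proves Theorem~\ref{C}. Surgery on a null-homotopic knot multiplies the torsion by the determinant of a twisted self-linking matrix. We do not compute this matrix. Instead, we move it along an arithmetic progression with known difference $Q$, keeping the knot fibred.

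Throughout, $E$ is acyclic on $M$ and $K\subset M$ is an oriented null-homotopic knot through a base point $x$. We put $V=E_x$ and $\pi=\pi_1(M,x)$.

\subsection{The twisted self-linking matrix}
Let $Y$ be the exterior of $K$, with meridian $\mu$ and preferred longitude $\lambda$. Both curves are null-homotopic in $M$. So $E$ is trivial on $\partial Y$, with space of flat sections $V$, and $E|_Y$ extends over the $0$-surgery $N$.

Choose a cell decomposition of $Y$ in which $\partial Y$ consists of one vertex, the edges $\mu$ and $\lambda$, and one face. Then $M$ is obtained by adding a $2$-cell along $\mu$ and a $3$-cell, while $N$ is obtained by adding a $2$-cell along $\lambda$ and a $3$-cell. In both cases the twisted boundary of the $3$-cell is the face of $\partial Y$, since the two sides of the new $2$-cell contribute opposite terms.

Thus the chain complexes of $M$ and $N$ have a common based subcomplex $C'$, spanned by the cells of $Y$ and the $3$-cell. They are obtained from $C'$ by adding a copy of $V$ in degree $2$, with boundary map $v\mapsto\mu\otimes v$ and $v\mapsto\lambda\otimes v$ respectively. Since $E$ is acyclic on $M$, the homology of $C'$ is concentrated in degree $1$, and $v\mapsto[\mu\otimes v]$ is an isomorphism from $V$ to $H_1(C')=H_1(Y;E)$.

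\begin{definition}
The \emph{self-linking matrix} $\Lambda(K,E)\in\End V$ is defined by
\[
 [\lambda\otimes v]=[\mu\otimes\Lambda(K,E)v]\quad\text{in }H_1(Y;E).
\]
\end{definition}

\begin{lemma}\label{l:surg}
The local system $E$ is acyclic on $N$ if and only if $\Lambda(K,E)$ is invertible. In that case
\[
 \cT(N,E)=\cT(M,E)\,\det\Lambda(K,E)\,\det\Lambda(K,E^*).
\]
\end{lemma}
\begin{proof}
The first assertion follows from the description of the two complexes. The maps $v\mapsto\lambda\otimes v$ and $v\mapsto\mu\otimes\Lambda(K,E)v$ differ by a map into the boundaries of $C'$. Replacing the first by the second is a unipotent change of basis in degree $2$, which preserves the torsion. The resulting complex is that of $M$, with the basis of the added copy of $V$ changed by $\Lambda(K,E)$. With the convention \eqref{e:chain}, this multiplies the torsion by $\det\Lambda(K,E)$. Do the same for $E^*$ and multiply.
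\end{proof}

For $g\in\pi$, write
\[
 Q_g=2-\rho(g)-\rho(g)^{-1}\in\End V .
\]
Consider a crossing change of $K$ away from $x$. At the singular moment, follow the knot from $x$ to the double point along one branch, and return backwards along the other. This gives the \emph{double point loop} $g\in\pi$, defined up to inversion.

\begin{lemma}\label{l:cross}
If $K'$ is obtained from $K$ by a crossing change with double point loop $g$, then
\[
 \Lambda(K',E)=\Lambda(K,E)-\varepsilon\,Q_g,
\]
where $\varepsilon=\pm1$ is the sign of the crossing after the change.
\end{lemma}
\begin{proof}
Let $c$ and $c'$ be disjoint $1$-cycles in $M$ with coefficients in $E$ and $E^*$. By acyclicity, their linking number $\lk(c,c')$ is well defined as the intersection number of $c'$ with a chain bounding $c$. For $v^*\in V^*$, the functional $\lk(\,\cdot\,,K\otimes v^*)$ descends to $H_1(Y;E)$ and takes the value $\langle v^*,v\rangle$ on $\mu\otimes v$. Hence
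\[
 \langle v^*,\Lambda(K,E)v\rangle=\lk(\lambda\otimes v,K\otimes v^*).
\]

Carry $\lambda$ along during the homotopy. It crosses the knot twice, each time with sign $\varepsilon$. At one crossing $v$ has been transported along the first branch and $v^*$ along the second, and at the other their roles are exchanged. So the linking number changes by
\[
 \varepsilon\,\big\langle v^*,\big(\rho(g)+\rho(g)^{-1}\big)v\big\rangle .
\]
The same count shows that the transported longitude has ordinary linking number $2\varepsilon$ with $K'$. We obtain the preferred longitude by subtracting $2\varepsilon\mu$, which contributes $-2\varepsilon\langle v^*,v\rangle$.
\end{proof}

\subsection{Crossing changes through fibred knots}
We use two published results. Harer \cite{Har} proved that every element of the commutator subgroup of $\pi_1(M)$ is represented by a fibred knot. In particular, $M$ contains a null-homotopic fibred knot; see also \cite{BW}. Second, plumbing a Hopf band of either sign to a fibre surface, along a properly embedded arc, gives a fibre surface in the same manifold \cite{St,Har}.

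Let $P$ be a fibre surface whose boundary $K$ is a null-homotopic knot. A properly embedded oriented arc $c\subset P$ determines an element $g(c)\in\pi$: join its ends to $x$ along $K$. The choice of the joining paths is irrelevant, because $K$ is null-homotopic. Let $S(P)\subset\pi$ be the set of these elements. It is closed under inversion.

The set $S(P)$ generates $\pi$. Indeed, $P$ is obtained by attaching one $2$-cell to the union of $K$ with finitely many disjoint arcs. Moreover $\pi_1(P)\to\pi$ is onto, since $\pi_1(Y)$ is generated by $\pi_1(P)$ and a meridian.

\begin{lemma}\label{l:plumb}
Let $g\in S(P)$. There is a fibre surface $P'$, whose boundary $K'$ is a null-homotopic knot through $x$, such that:
\begin{enumerate}[(1)]
\item $\Lambda(K',E)=\Lambda(K,E)+Q_g$ for every acyclic $E$;
\item $S(P')$ contains both $S(P)$ and $g\,S(P)$.
\end{enumerate}
\end{lemma}
\begin{proof}
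Let $c$ be an arc with $g(c)=g$, whose ends are different from $x$. Plumb a Hopf band along $c$. This adds to $P$ a twisted band $H_1$, attached at the ends of $c$ and running parallel to $c$. Then plumb a second Hopf band along the cocore of $H_1$. This adds a band $H_2$ joining the two edges of $H_1$. The result $P'$ is a fibre surface with connected boundary $K'$.

The knot $K'$ is obtained from $K$ by pushing two fingers along $H_1$, one from each end, and clasping them in the middle. The tips of the fingers are the two edges of $H_2$, and the clasp is the full twist of $H_2$. Changing one crossing of the clasp lets the fingers retract. So $K'$ is obtained from $K$ by one crossing change, with double point loop $g$. In particular it is null-homotopic. The two signs of the second Hopf band give the two signs of the clasp. We choose $\varepsilon=-1$, and (1) follows from Lemma~\ref{l:cross}.

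For (2), let $c'\subset P$ be a properly embedded arc. After an isotopy, it meets a thin collar of $K$ in two transverse segments, away from the feet of $H_1$. It is then properly embedded in $P'$. It represents the same element of $\pi$ there, because the homotopy from $K$ to $K'$ only moves the fingers. Thus $S(P)\subset S(P')$.

Now form an arc in $P'$ as follows. Start on an edge of $H_1$ near its initial foot, and run along $H_1$ to its terminal foot. Continue inside the collar to the initial segment of $c'$, in the direction that avoids the terminal segment of $c'$. Then follow $c'$ to its end. This arc is properly embedded. Since the core of $H_1$ is homotopic to $c$ in $M$ relative to its ends, the arc represents $g\cdot g(c')$.
\end{proof}

\begin{proposition}\label{p:prog}
Let $g_1,\dots,g_k\in\pi$ and $Q=\sum_iQ_{g_i}$. There are null-homotopic fibred knots $K_n$, $n\geq0$, such that
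\[
 \Lambda(K_n,E)=\Lambda(K_0,E)+nQ,\qquad
 \Lambda(K_n,E^*)=\Lambda(K_0,E^*)+nQ^\top .
\]
\end{proposition}
\begin{proof}
Start with the fibre surface $P$ of a null-homotopic fibred knot. Each $g_i$ is a product of elements of $S(P)$. By repeated use of Lemma~\ref{l:plumb}\,(2), we reach a fibre surface $P_0$ with $g_1,\dots,g_k\in S(P_0)$. These elements remain available after further plumbings. Define $P_{n+1}$ by applying Lemma~\ref{l:plumb} to $P_n$ once for each $g_i$, and put $K_n=\partial P_n$. The formulas follow from Lemma~\ref{l:plumb}\,(1), since the matrix $Q_g$ of $E^*$ is the transpose of that of $E$.
\end{proof}

\subsection{Proof of Theorem \ref{C}}
It remains to make $Q$ invertible. For unitary local systems, one can use the positivity of $Q_g=(1-\rho(g))(1-\rho(g))^*$. In general we use the following lemma.

\begin{lemma}\label{l:span}
If $\rho:\pi\to\mathrm{GL}(V)$ is irreducible and non-trivial, then $\Id_V$ lies in the linear span of the matrices $Q_g$, $g\in\pi$.
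\end{lemma}
\begin{proof}
The span $\mathcal S$ is a submodule of $\End V$ for the conjugation action of $\pi$. In characteristic zero, a tensor product of finite-dimensional semi-simple representations of a group is semi-simple (Chevalley's theorem; see \cite{Se}). So $\End V$ and $\mathcal S$ are semi-simple.

If the trace vanished on $\mathcal S$, the semi-simple representation $V\oplus V^*$ would have constant character, and would be trivial. This is excluded. So $\mathcal S$ has a trivial quotient, and hence a non-zero invariant element. By Schur's lemma, this element is a scalar matrix.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
(1) Decompose $V=V_1\oplus\dots\oplus V_p$ into irreducible representations. None is trivial, since $H^0(M;E)=0$. By Lemma~\ref{l:span}, there is a finite set $X\subset\pi$ such that each polynomial
\[
 (y_g)_{g\in X}\longmapsto\det\Big(\sum_{g\in X}y_g\,Q_g|_{V_i}\Big),\qquad 1\leq i\leq p,
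\]
is non-zero. Their product is then non-zero at some point with non-negative integer coordinates. List each $g\in X$ exactly $y_g$ times.

(2) Take the knots of Proposition~\ref{p:prog}. The matrices $\Lambda(K_0,E)+nQ$ are invertible for all large $n$. After discarding finitely many knots and renumbering, we may assume that they are invertible for all $n\geq0$. By Lemma~\ref{l:surg}, $E$ is acyclic on every $N_n$, and
\[
 \cT(N_n,E)=\cT(M,E)\,\det\big(\Lambda(K_0,E)+nQ\big)\,\det\big(\Lambda(K_0,E^*)+nQ^\top\big).
\]
This is a polynomial in $n$ of degree $2r$ with leading coefficient $\cT(M,E)(\det Q)^2$. Taking its finite difference of order $2r$ gives
\[
 \sum_{n=0}^{2r}(-1)^n\binom{2r}{n}\cT(N_n,E)=(2r)!\,(\det Q)^2\,\cT(M,E).
\]
The preferred longitude of $K_n$ bounds a fibre of its exterior, so the fibration extends over $N_n$. Substituting Theorem~\ref{B} for each $\cT(N_n,E)$ completes the proof.
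\end{proof}

\appendix
\section{Conventions for Reidemeister torsion}\label{app}
This appendix fixes the normalization of the torsion and records its first variation. General references are \cite{M66,Tu}.

\subsection{Torsion of a complex and its variation}
Let $(C^\bullet,D)$ be a bounded acyclic complex of finitely generated based free modules over a commutative ring, with a contraction $G$. Its torsion is
\[
 \tau(C^\bullet,D)=\det\big(D+G:C^{\mathrm{odd}}\to C^{\mathrm{even}}\big),
\]
which is independent of $G$.

\begin{lemma}\label{l:vartor}
Let $(C^\bullet,D)$ be acyclic over $\bC$, and let $D+\epsilon\dot D$ be a differential over $\bC[\epsilon]/(\epsilon^2)$. The deformed complex is acyclic, and in the same bases
\[
 \tau(C^\bullet,D+\epsilon\dot D)=\tau(C^\bullet,D)\big(1+\epsilon\Str(\dot DG)\big).
\]
\end{lemma}
\begin{proof}
Put $A=\dot DG$. From $D\dot D=-\dot DD$ we get $AD-DA=\dot D(GD+DG)=\dot D$. So $D+\epsilon\dot D$ is the conjugate of $D$ by $1+\epsilon A$, and the conjugate of $G$ is a contraction for it. The torsion is multiplied by
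\[
 \frac{\det(1+\epsilon A\,|\,C^{\mathrm{even}})}{\det(1+\epsilon A\,|\,C^{\mathrm{odd}})}=1+\epsilon\Str A.\qedhere
\]
\end{proof}

\subsection{The symmetrized torsion}
Take a finite cell decomposition of $M$, with the cells ordered and oriented. Choose a system $\fs$ of paths from a base point to the cells. Transporting a basis of the fibre at the base point gives a basis of $C^\bullet(M;E)$, and so a torsion $\tau_\fs(M,E)$. It does not depend on the basis of the fibre, since $\chi(M)=0$.

Changing the other choices, or passing to a simple homotopy equivalent complex, multiplies $\tau_\fs(M,E)$ by $(\pm1)^r\det\rho(g)$. Here the sign and the element $g\in\pi_1(M)$ are independent of $E$. These factors cancel in
\[
 \cT(M,E)=\tau_\fs(M,E)\,\tau_\fs(M,E^*).
\]
All of this holds over $\bC[\epsilon]/(\epsilon^2)$ as well. By Poincar\'e duality for torsions, $\tau_\fs(M,E^*)=\pm\tau_\fs(M,E)$ when $\fs$ represents the Euler structure of a framing \cite{Tu,FT}. Then $\cT=\pm\tau_\fs^2$. This last fact is only used to interpret $\cT$.

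Finally, $C^\bullet(M;E^*)$ is the transpose of the chain complex $C_\bullet(M;E)$. Hence
\begin{equation}\label{e:chain}
 \tau_\fs(M,E^*)=\det\big(\partial+G:C_{\mathrm{even}}(M;E)\to C_{\mathrm{odd}}(M;E)\big)
\end{equation}
for any chain contraction $G$, and $\cT(M,E)$ is the product of these determinants for $E$ and $E^*$.

\end{document}
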